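\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Folded ladders and unitriangular basic sets for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the decomposition matrix of the alternating group $\Alt_n$ in characteristic $p$ can be put in unitriangular shape. For every prime $p\geq5$ we show that this first fails at $n=4p$, and that it fails for all but finitely many $n$. For $p\geq13$ it is possible exactly when $n<4p$ or $n=4p+2$. The proof uses regularization classes built from ladders which are symmetric about the main diagonal.
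\end{abstract}

\section{Introduction}

The aim of this paper is to decide which alternating groups have a unitriangular basic set, that is, a triangular labelling of their simple modules in characteristic $p$ by ordinary characters. Every symmetric group has one. For alternating groups and odd $p$, the only counterexamples we know of in the literature have $p=3$. We will see that for $p\geq5$:
\begin{itemize}
\item The smallest alternating group without a unitriangular basic set is $\Alt_{4p}$.
\item Only finitely many alternating groups have a unitriangular basic set.
\item When $p\geq13$, the only such group beyond $\Alt_{4p}$ is $\Alt_{4p+2}$.
\end{itemize}

\subsection{Background and Previous Results}

Throughout, $p=2\ell+1\geq5$ is a prime, and modules are taken over an algebraically closed field of characteristic $p$. The conjugate of a partition $\lambda$ is written $\lambda'$. The box in row $a$ and column $b$ has \emph{residue} $b-a$ modulo $p$, and an \emph{$i$-box} is a box of residue $i$.

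We write $\chi^\lambda$ and $S^\lambda$ for the ordinary character and the Specht module of $\Sym_n$ indexed by $\lambda$. The simple modules $D^\mu$ are indexed by the $p$-regular partitions. A block of $\Sym_n$ is determined by its $p$-core $\gamma$ and its weight $w$, where $n=|\gamma|+pw$. Tensoring with the sign representation is denoted by $\sigma$, and a simple module $D$ is \emph{self-associate} if $\sigma D=D$. Our reference for this material is \cite{JK}.

\subsubsection{Unitriangular basic sets}

A finite group, or a union of its blocks, has a \emph{unitriangular basic set} if its irreducible Brauer characters can be listed as $\phi_1,\dots,\phi_r$, and ordinary irreducible characters $\chi_1,\dots,\chi_r$ can be chosen, so that
\[
\chi_j=\phi_j+\sum_{k<j}d_{jk}\phi_k
\]
on $p$-regular elements. Call a block $B$ of $\Sym_n$ \emph{triangular} if the union of the blocks of $\Alt_n$ covered by $B$ has such a set. Then $\Alt_n$ has a unitriangular basic set if and only if all blocks of $\Sym_n$ are triangular.

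The $p$-regular partitions give a unitriangular basic set for $\Sym_n$, since $[S^\mu:D^\mu]=1$ and $[S^\lambda:D^\mu]=0$ unless $\mu$ dominates $\lambda$. Brunat and Gramain \cite{BG} proved that $\Alt_n$ has a \emph{basic set}, meaning a set of ordinary irreducible characters whose reductions form a $\mathbb Z$-basis of the lattice of Brauer characters. Brunat, Gramain and Jacon \cite{BGJ} took up the question of unitriangularity. Using explicit decomposition matrices, they found that it fails for $\Alt_{18}$ and $\Alt_{19}$ in characteristic $3$. In the other direction, Bernal constructed unitriangular basic sets for blocks of weight $2$ which are compatible with $\sigma$, and so restrict to $\Alt_n$.

\begin{theorem}[Bernal \cite{Be}]\label{bernal}
Every block of $\Sym_n$ of weight $2$ is triangular.
\end{theorem}

\subsubsection{Ladders and regularization}

James \cite{J} showed that sliding the boxes of $\lambda$ up their ladders produces the label of a composition factor of $S^\lambda$. Berg \cite{B} observed that the crystal operators can be read from the number of boxes on each ladder. A node of the crystal $B(\Lambda_0)$ is therefore represented by a whole regularization class, and he obtained a new model of the crystal by choosing another partition from each class. Fayers \cite{F2} treated ladders of other slopes and related them to $\sigma$.

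A unitriangular basic set for $\Alt_n$ also involves a choice of representatives: each self-associate simple module must be given a self-conjugate partition. We let ladders bend along the rim and fill them in conjugate pairs. This produces classes in which several self-conjugate partitions represent one node. A parity argument then shows that two different members of the class would both have to be chosen.

\subsection{Summary of results}

\begin{theorem}\label{main}
Let $p\geq5$ be a prime.
\begin{enumerate}
\item If $n<4p$ or $n=4p+2$, then $\Alt_n$ has a unitriangular basic set.
\item If $n\geq4p$ and $n\equiv0$ or $1\pmod{2p}$, then it has none.
\item If $n\geq p(2p+1)^2+8p$, then it has none.
\item If $p\geq13$, then it has one only in the cases listed in (1). The same is true for $p=11$, with the possible exception of $n=58$.
\end{enumerate}
\end{theorem}

For $p=5$ and $p=7$, finitely many values of $n$ remain undecided, and our method does not apply to $p\leq3$. Theorem \ref{bernal} is needed only for part (1).

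Section \ref{classical} recalls the branching rules and the abacus. Section \ref{ladders} introduces folded ladders and the regularization classes we need. Section \ref{parity} gives a parity obstruction to triangularity, and Section \ref{lemmas} shows how to compute the parities involved. The obstruction is constructed in Section \ref{blocks}, and Theorem \ref{main} is deduced in Section \ref{groups}.

\section{Classical Description of the Branching Rules}\label{classical}

\subsection{Crystal operators}

Let $R$ be the free abelian group on the set of all partitions, and let $G$ be the direct sum of the Grothendieck groups of the groups $\Sym_n$ in characteristic $p$. We identify a module with its class in $G$. The reduction map $R\to G$, $\lambda\mapsto S^\lambda$, is onto, and it commutes with $\sigma$ if we put $\sigma\lambda=\lambda'$.

For $i\in\mathbb Z/p\mathbb Z$, let $f_i^{(m)}\lambda$ be the sum of the partitions obtained by adding $m$ boxes of residue $i$ to $\lambda$. Define $e_i^{(m)}\lambda$ in the same way by removing boxes. These are the divided powers of the Chevalley generators in an integrable action of $\widehat{\mathfrak{sl}_p}$, and $\sigma$ exchanges the operators of residues $i$ and $-i$. The following is part of the modular branching rules \cite[Chapter 11]{Kl}.

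\begin{theorem}\label{branching}
The operators $e_i^{(m)}$ and $f_i^{(m)}$ descend to $G$, where they send modules to modules (possibly zero). The simple modules are the nodes of a crystal isomorphic to $B(\Lambda_0)$, with operators $\tilde e_i$ and $\tilde f_i$. If $D$ is simple and $m$ is maximal with $f_i^{(m)}D\neq0$, then $f_i^{(m)}D=\tilde f_i^{\,m}D$. The corresponding statement holds for $e_i$.
\end{theorem}

In particular, if $e_i^{(m)}$ or $f_i^{(m)}$ kills $S^\lambda$, then it kills every composition factor of $S^\lambda$.

\subsection{The abacus}

The abacus of $\lambda$ has \emph{beads} at the integers $\lambda_j-j$ for $j\geq1$, and \emph{gaps} at all other integers. Adding an $i$-box moves a bead from $a-1$ to $a$, where $a\equiv i\pmod p$. We write each integer as
\[
[h,c]=hp+\ell+c,\qquad h\in\mathbb Z,\quad -\ell\leq c\leq\ell,
\]
and say that it lies on \emph{runner} $c$ at \emph{height} $h$. A runner is \emph{flush of charge $q$} if its beads occupy exactly the heights less than $q$. Moving beads down their runners until every runner is flush gives the core of $\lambda$, and the number of single steps used is the weight.

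A partition is self-conjugate when $[h,c]$ is a bead if and only if $[-1-h,-c]$ is a gap. It is then determined by its beads in nonnegative positions, which we call \emph{upper beads}. Every finite set of upper beads occurs. The upper bead $[h,c]$ corresponds to a diagonal hook of length $(2h+1)p+2c$. Adding a conjugate pair of off-diagonal boxes moves one upper bead forward by one position. Adding a diagonal box creates an upper bead at $0=[0,-\ell]$.

For a self-conjugate core $\gamma$ and $1\leq c\leq\ell$, let $q_c(\gamma)$ be the charge of runner $-c$. Runner $c$ then has charge $-q_c(\gamma)$, and runner $0$ has charge $0$. The integers $q_1,\dots,q_\ell$ determine $\gamma$ and can be chosen freely.

\begin{definition}
A partition is \emph{admissible} if it is self-conjugate and none of its diagonal hook lengths is divisible by $p$. Equivalently, it is self-conjugate and has no upper bead on runner $0$.
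\end{definition}

An admissible partition has even weight, since runner $0$ is flush and runners $c$ and $-c$ contribute equally.

\subsection{Reflections}

Let $r_i=\exp(f_i)\exp(-e_i)\exp(f_i)$. These operators act invertibly on $R$ and $G$ and satisfy the braid relations, as they do on any integrable module. Each pair of positions $(a-1,a)$ with $a\equiv i$ which holds exactly one bead gives a tensor factor isomorphic to the natural $\mathfrak{sl}_2$-module. Hence $r_i\lambda=\pm s_i\lambda$, where $s_i$ exchanges positions $a-1$ and $a$ for all $a\equiv i$. Put
\[
T_0=r_\ell r_{-\ell}r_\ell,\qquad T_c=r_{\ell-c}\,r_{c-\ell}\quad(1\leq c<\ell),\qquad T_\ell=r_0.
\]
By the braid relations, each $T_c$ commutes with $\sigma$. We have $T_c\lambda=\pm t_c\lambda$, where:
\begin{itemize}
\item $t_0$ exchanges runners $-1$ and $1$;
\item for $1\leq c<\ell$, $t_c$ exchanges runners $c$ and $c+1$, and also runners $-c$ and $-c-1$;
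\item $t_\ell$ exchanges $[h-1,\ell]$ and $[h,-\ell]$ for every $h$.
\end{itemize}
Heights are unchanged in the first two cases. All the $t_c$ preserve admissibility and weight. On self-conjugate cores, $t_c$ exchanges $q_c$ and $q_{c+1}$ for $1\leq c<\ell$, while $t_\ell$ replaces $q_\ell$ by $1-q_\ell$.

For $1\leq c\leq\ell$, call a self-conjugate partition \emph{$c$-extremal} if it has no addable $(\ell-c)$-box or has no removable $(\ell-c)$-box. This holds whenever the runners moved by $t_c$ are flush.

\begin{lemma}\label{reflect}
Let $\lambda$ be $c$-extremal and let $D$ be a composition factor of $S^\lambda$. Then $T_cD=\pm t_cD$ for a simple module $t_cD$, and
\[
[S^{t_c\lambda}:t_cD]=[S^\lambda:D].
\]
If $D$ is self-associate, then so is $t_cD$.
\end{lemma}

\begin{proof}
Put $i=\ell-c$, and suppose that $\lambda$ has no removable $i$-box. Then $e_iD=0$. Since $D$ lies in a single block it is a weight vector, so it is a highest weight vector for $\mathfrak{sl}_2$. Thus $r_iD=\pm f_i^{(m)}D$ with $m$ maximal, and this is a simple module up to sign by Theorem \ref{branching}. If $\lambda$ has no addable $i$-box, we exchange the roles of $e_i$ and $f_i$.

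For $c<\ell$ we repeat the argument with the residue $-i$. This is allowed because $\lambda$ is self-conjugate and $s_i$ and $s_{-i}$ move different runners. The multiplicities agree because $T_c$ is invertible and $T_cS^\lambda=\pm S^{t_c\lambda}$. The last assertion holds because $T_c$ commutes with $\sigma$.
\end{proof}

\section{Folded Ladders}\label{ladders}

\subsection{Filling a ladder}

The \emph{$i$-ladder} of $\lambda$ will mean the set of all its addable and removable $i$-boxes. Unlike the ladders of \cite{B}, it need not lie on a line. Boxes can be moved freely along it without changing the ladder. To \emph{fill} it is to add all the addable $i$-boxes.

\begin{definition}
Let $W=f_{i_s}^{(m_s)}\cdots f_{i_1}^{(m_1)}$. Starting from $\lambda$, fill the $i_1$-ladder, then fill the $i_2$-ladder of the result, and so on. We say that $W$ \emph{fills} $\lambda$ if the $j$th step adds exactly $m_j$ boxes, for every $j$. In that case $W\lambda$ is a single partition. The \emph{regularization class} $\mathcal{RC}_W(\zeta)$ is the set of partitions $\lambda$ such that $W$ fills $\lambda$ and $W\lambda=\zeta$.
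\end{definition}

The next lemma says that the crystal does not distinguish between the members of a class. Its one-step form is a standard consequence of the branching rules; compare \cite[Section 3]{FL}.

\begin{lemma}\label{class}
Let $L$ be a composition factor of $S^\zeta$ and let $\lambda\in\mathcal{RC}_W(\zeta)$. Then $S^\lambda$ has a unique composition factor $D$ with $WD=L$. It is given by $D=\tilde e_{i_1}^{\,m_1}\cdots\tilde e_{i_s}^{\,m_s}L$, so it does not depend on $\lambda$, and
\[
[S^\lambda:D]=[S^\zeta:L].
\]
Each of the modules $f_{i_j}^{(m_j)}\cdots f_{i_1}^{(m_1)}D$ is simple.
\end{lemma}

\begin{proof}
Suppose first that $W=f_i^{(m)}$. Then $f_i^{(m+1)}$ kills $S^\lambda$, and hence kills each of its composition factors $E$. By Theorem \ref{branching}, $f_i^{(m)}E$ is either $0$ or $\tilde f_i^{\,m}E$. In the second case $E$ is recovered by applying $\tilde e_i^{\,m}$. Comparing multiplicities in $f_i^{(m)}S^\lambda=S^\zeta$ gives the result. The general case follows by applying this at each step.
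\end{proof}

\subsection{A class of self-conjugate partitions}\label{family}

To stay among self-conjugate partitions we fill the ladders of residues $i$ and $-i$ together, and we call such a pair a \emph{folded ladder}. Put
\[
P=f_{\ell-1}f_{1-\ell},\qquad Q=f_\ell f_{-\ell}^{(2)}f_\ell,\qquad W=PQP.
\]
Since $p\geq5$, the residues $\ell-1$ and $1-\ell$ are distinct and not adjacent, so the factors of $P$ commute. The residues $\ell$ and $-\ell$ are adjacent, and the Serre relations give $Q=f_{-\ell}f_\ell^{(2)}f_{-\ell}$. Hence $P$, $Q$ and $W$ commute with $\sigma$. On the abacus, $P$ moves one bead from runner $-2$ to runner $-1$ and one from runner $1$ to runner $2$, while $Q$ moves beads among runners $-1,0,1$. None of these moves changes the height of a bead.

Fix a self-conjugate core $\gamma$ with
\[
q_1(\gamma)=0,\qquad q_2(\gamma)=-d\leq0,
\]
and an integer $h>d$. Let $X=\{0,1,\dots,d\}\cup\{h\}$. Define $\zeta$ to be the self-conjugate partition whose upper beads are the $[x,2]$ with $x\in X$, together with the upper beads of $\gamma$ on the runners $c$ with $|c|\geq3$. For distinct $x,y\in X$ we define further self-conjugate partitions by moving upper beads of $\zeta$:
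\[
\begin{array}{ll}
\rho_x: & [x,2]\to[x,1],\\
\mu_x: & [x,2]\to[x,-1],\\
\lambda_x: & [x,2]\to[x,-2],\\
\lambda_{x,y}: & [x,2]\to[x,-1]\ \text{ and }\ [y,2]\to[y,1].
\end{array}
\]
All of these partitions are admissible.

\begin{proposition}\label{members}
All the $\lambda_x$ and $\lambda_{x,y}$ belong to $\mathcal{RC}_W(\zeta)$, and
\[
P\lambda_x=P\lambda_{x,y}=\mu_x,\qquad Q\mu_x=\rho_x,\qquad P\rho_x=\zeta.
\]
They lie in the block with core $\gamma$ and weight $2(d+h+1)$.
\end{proposition}

\begin{proof}
Each of $\lambda_x$, $\lambda_{x,y}$ and $\rho_x$ has exactly one upper bead on runners $-2$ and $1$ together, and this bead is followed by a gap. So each has exactly one addable box of residue $\ell-1$ and one of residue $1-\ell$. Thus $P$ fills these partitions, with the stated results.

Now consider runners $-1,0,1$ of $\mu_x$, writing $1$ for a bead and $0$ for a gap. They read $100$ at height $x$ and $110$ at height $-1-x$. At every other height they read $000$ or $111$. Filling the ladders of residues $\ell,-\ell,\ell$ in turn gives
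\[
(100,\,110)\to(010,\,110)\to(001,\,101)\to(001,\,011).
\]
The steps add $1$, $2$ and $1$ boxes, and the result is $\rho_x$.

Members of one class have the same multiset of residues, so they lie in one block. The partition $\lambda_{d,h}$ is obtained from $\gamma$ by adding the upper beads $[d,-1]$ and $[h,1]$. Each of runners $\pm1$ gains a bead at a nonnegative height and loses one at a negative height, so the core is still $\gamma$. The two new diagonal hooks have total length $2p(d+h+1)$.
\end{proof}

\begin{example}\label{twenty}
Let $p=5$, $\gamma=\emptyset$ and $h=1$. Then $\zeta=(10,6,2^4,1^4)$ is a $5$-core, and
\[
\begin{array}{ll}
\lambda_0=(10,2,1^8),&\lambda_{0,1}=(9,3,2,1^6),\\
\lambda_1=(6,6,2^4),&\lambda_{1,0}=(7,5,2^3,1^2).
\end{array}
\]
Here $L=S^\zeta$, and the signature rule gives $D=D^{(10,3,2^3,1)}$. It occurs once in each of the four Specht modules. The partition $\lambda_0$ is the node of Berg's ladder crystal whose regularization is $(10,3,2^3,1)$.
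\end{example}

\section{A Parity Obstruction}\label{parity}

\subsection{Odd values of Brauer characters}

Let $n\geq2$. If $\lambda\neq\lambda'$, then $\chi^\lambda$ restricts irreducibly to $\Alt_n$. If $\alpha=\alpha'$, then $\chi^\alpha$ restricts to a sum $\chi^{\alpha+}+\chi^{\alpha-}$ of two irreducible characters which are conjugate under $\Sym_n$. Let $g_\alpha$ be a permutation whose cycle lengths are the diagonal hook lengths of $\alpha$. By Frobenius \cite[Section 2.5]{JK}, $\chi^\alpha(g_\alpha)=\pm1$, and $\chi^{\alpha+}$ and $\chi^{\alpha-}$ differ only on elements with the cycle type of $g_\alpha$. It follows that for self-conjugate $\alpha$ and $\beta$,
\begin{equation}\label{frobenius}
\chi^\alpha(g_\beta)\equiv\delta_{\alpha\beta}\pmod2.
\end{equation}

Since $p$ is odd, simple modules restrict in the same way. A self-associate $D$ restricts to a sum of two distinct conjugate simple modules, with Brauer characters $\phi_D^+$ and $\phi_D^-$. Any other simple module $D$ restricts irreducibly, and shares its restriction only with $\sigma D$.

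\begin{definition}
Let $v\in G$ be $\sigma$-invariant of degree $n$, and let $\beta$ be an admissible partition of $n$. We write $\br v\beta\in\mathbb Z/2\mathbb Z$ for the value of the Brauer character of $v$ at $g_\beta$, reduced modulo $2$.
\end{definition}

This makes sense because $g_\beta$ is $p$-regular and Brauer characters of $\Sym_n$ take integer values.

\begin{lemma}\label{bracket}
Let $v$ and $\beta$ be as above, and let $\alpha$ be a self-conjugate partition of $n$.
\begin{enumerate}
\item The element $v$ has a $\sigma$-invariant lift to $R$. In any such lift, the coefficient of $\beta$ reduces to $\br v\beta$ modulo $2$.
\item We have $\sum_D[S^\alpha:D]\br D\beta=\delta_{\alpha\beta}$, where $D$ runs over the self-associate simple modules.
\item If $[S^\alpha:D]$ is odd for some self-associate $D$, then $\alpha$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element $D+\sigma D$ clearly has an invariant lift. If $D$ is self-associate, write $\phi_D^+$ as an integer combination of reductions of ordinary characters of $\Alt_n$, and induce to $\Sym_n$. This gives an invariant lift of $D$. Elements of these two kinds span the invariants. Since $g_\beta$ is an even permutation, $\chi^\lambda+\chi^{\lambda'}$ takes an even value on it for every $\lambda$. The second assertion now follows from (\ref{frobenius}).

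(2) Evaluate the Brauer character of $S^\alpha$ at $g_\beta$. The composition factors which are not self-associate come in pairs $D,\sigma D$, and each pair contributes an even number. Now use (\ref{frobenius}).

(3) If $\alpha$ is not admissible, then $\chi^{\alpha+}$ and $\chi^{\alpha-}$ have the same reduction. So $\phi_D^+$ has even multiplicity in the restriction of $S^\alpha$, and this multiplicity is $[S^\alpha:D]$.
\end{proof}

\subsection{Obstructions}

\begin{definition}
An \emph{obstruction} in a block $B$ consists of a self-associate simple module $D$ of $B$ and two distinct admissible partitions $\alpha,\beta$ such that $[S^\alpha:D]$ and $[S^\beta:D]$ are odd and $\br D\alpha=\br D\beta=1$.
\end{definition}

\begin{proposition}\label{criterion}
Suppose that $B$ contains an obstruction.
\begin{enumerate}
\item One cannot list the self-associate simple modules of $B$ as $D_1,\dots,D_r$, and choose self-conjugate partitions $\alpha_1,\dots,\alpha_r$, so that the matrix $([S^{\alpha_j}:D_k])$ is lower unitriangular.
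\item $B$ is not triangular.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that such lists exist. The $\alpha_j$ are distinct and lie in $B$, and they are admissible by Lemma \ref{bracket}(3). Let $a$ be the number of admissible partitions in $B$. By Lemma \ref{bracket}(2), the $a\times r$ matrix of their decomposition numbers has a right inverse modulo $2$. Hence $a\leq r$, and the $\alpha_j$ are all the admissible partitions in $B$.

The matrix $(\br{D_k}{\alpha_j})$ is therefore the inverse modulo $2$ of a lower unitriangular matrix, so it is lower unitriangular too. If $[S^{\alpha_j}:D_k]$ is odd then $k\leq j$, and if $\br{D_k}{\alpha_j}=1$ then $j\leq k$. Only $\alpha_k$ can satisfy both conditions, so there is no obstruction.

(2) Suppose that $B$ is triangular. For each self-associate $D$ in $B$, choose the signs so that $\phi_D^+$ precedes $\phi_D^-$ in the list of Brauer characters. Order these modules by the position of $\phi_D^+$. The ordinary character paired with $\phi_D^+$ contains $\phi_D^+$ once and does not contain $\phi_D^-$. So it is not $\Sym_n$-invariant, and it equals $\chi^{\alpha\pm}$ for some self-conjugate $\alpha$.

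For self-associate $E$, the number $[S^\alpha:E]$ is the sum of the multiplicities of $\phi_E^+$ and $\phi_E^-$ in this character. It is $1$ if $E=D$, and $0$ if $E$ comes after $D$. This contradicts (1).
\end{proof}

\section{Parity and the Branching Rules}\label{lemmas}

\subsection{Transporting parities}

\begin{lemma}\label{transport}
Let $U$ be a product of operators $e_i^{(m)}$, $f_i^{(m)}$ and $r_i$ which commutes with $\sigma$ on $R$. Let $\beta$ be admissible, and let $U_{\beta\alpha}$ be the coefficient of $\beta$ in $U\alpha$. Suppose that every self-conjugate $\alpha$ with $U_{\beta\alpha}\neq0$ is admissible. Then, for $\sigma$-invariant $v$ lying in the block of these $\alpha$,
\[
\br{Uv}\beta=\sum_{\alpha\ \mathrm{admissible}}U_{\beta\alpha}\br v\alpha.
\]
In particular, $\br{T_cv}{t_c\alpha}=\br v\alpha$ for $0\leq c\leq\ell$ and every admissible $\alpha$ in the block of $v$.
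\end{lemma}

\begin{proof}
Let $\sum v_\lambda\lambda$ be an invariant lift of $v$. Its image under $U$ is an invariant lift of $Uv$, in which $\beta$ has coefficient $\sum_\lambda U_{\beta\lambda}v_\lambda$. The terms indexed by $\lambda$ and $\lambda'$ are equal, so only self-conjugate $\lambda$ matter modulo $2$. Now apply Lemma \ref{bracket}(1) to both lifts.
\end{proof}

\begin{remark}
No extremality is required of $\alpha$ in the last formula. To apply Lemma \ref{reflect} to $D$, we need only one extremal partition whose Specht module contains $D$. We then have $\br{t_cD}{t_c\alpha}=\br D\alpha$ for all admissible $\alpha$ in the block.
\end{remark}

\subsection{A vanishing lemma}

\begin{lemma}\label{vanish}
Let $\alpha$ and $\beta$ be admissible partitions in the same block, of size at least $4$, and let $D$ be a self-associate composition factor of $S^\alpha$. Suppose that every runner $c$ of $\alpha$ with $|c|\geq2$ is flush, and let $q$ be the charge of its runner $-2$. Then $\br D\beta=0$ in each of the following cases:
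\begin{enumerate}
\item $q\leq0$, and $\beta$ has a bead at $[0,-2]$;
\item $q=1$, and the beads on runner $-2$ of $\beta$ occupy exactly the negative heights and one height $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $t_2,t_3,\dots,t_{\ell-1}$, in this order, to $\alpha$, $\beta$ and $D$. (If $\ell=2$ there is nothing to do.) Only flush runners of $\alpha$ are exchanged, so Lemma \ref{reflect} applies at each step. By Lemma \ref{transport}, $\br D\beta$ does not change. These moves carry runner $-2$ to runner $-\ell$. So we may assume that the hypotheses on runner $-2$ hold for runner $-\ell$ instead.

A removable $0$-box of $\alpha$ is a bead at $[k,-\ell]$ with a gap at $[k-1,\ell]$. Since these runners have charges $q$ and $-q$, this means $1-q\leq k<q$. Thus $\alpha$ has no removable $0$-box in case (1), and exactly one in case (2).

\medskip
\noindent\textbf{Case (1).} Here $e_0D=0$, and $\beta$ has an upper bead at $0$. Let $\nu$ be the admissible partition obtained by deleting this upper bead. The only self-conjugate partition obtained by adding one box to $\nu$ is $\beta$. By Lemma \ref{transport}, $\br D\beta=\br{e_0D}\nu=0$.

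\medskip
\noindent\textbf{Case (2).} Here $e_0^{(2)}D=0$. Runner $-\ell$ of $\beta$ has no gap at a negative height, so runner $\ell$ has no upper bead. Let $\nu$ be the admissible partition obtained by moving the upper bead $[x,-\ell]$ back to $[x-1,\ell]$. If adding two $0$-boxes to $\nu$ gives a self-conjugate partition, then the two boxes form a conjugate pair. Adding them moves an upper bead forward from runner $\ell$, and $\nu$ has only one such bead. Hence $\br D\beta=\br{e_0^{(2)}D}\nu=0$.
\end{proof}

\section{Blocks which are not Triangular}\label{blocks}

\subsection{Constructing the obstruction}

\begin{theorem}\label{bad}
Let $\gamma$ be a self-conjugate core with $q_1(\gamma)=0$ and $q_2(\gamma)=-d\leq0$. For every even $w\geq4d+4$, the block with core $\gamma$ and weight $w$ contains an obstruction.
\end{theorem}

\begin{proof}
Write $w=2(d+h+1)$, so that $h>d$, and use the notation of Section \ref{family}. By Lemma \ref{bracket}(2) with $\alpha=\beta=\zeta$, there is a self-associate simple module $L$ such that $[S^\zeta:L]$ is odd and $\br L\zeta=1$.

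By Lemma \ref{class} and Proposition \ref{members}, there is a simple module $D$ with $WD=L$ which has odd multiplicity in every $S^{\lambda_x}$ and every $S^{\lambda_{x,y}}$. The module $\sigma D$ is also a composition factor of $S^{\lambda_0}$, and $W\sigma D=\sigma L=L$. The uniqueness in Lemma \ref{class} shows that $D$ is self-associate. The module $E=PD$ is then simple and self-associate, and it is a composition factor of every $S^{\mu_x}$.

It remains to find two members of the class at which $D$ has odd value.

\medskip
\noindent\textbf{Step 1:} $\sum_{x\in X}\br E{\mu_x}=1$.

The self-conjugate partitions $\alpha$ with $P_{\zeta\alpha}\neq0$ are obtained from $\zeta$ by moving an upper bead from runner $2$ to runner $1$, or from runner $-1$ to runner $-2$. They are the $\rho_x$, each with coefficient $1$.

On runners $-1,0,1$ of $\rho_x$, beads can move backwards only at heights $x$ and $-1-x$, and at most two steps are possible at each of these heights. So $\mu_x$ is the only partition whose image under $Q$ involves $\rho_x$, and the coefficient is $1$. Two applications of Lemma \ref{transport} give
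\[
1=\br{PQE}\zeta=\sum_{x\in X}\br{QE}{\rho_x}=\sum_{x\in X}\br E{\mu_x}.
\]

\medskip
\noindent\textbf{Step 2:} $\br E{\mu_0}=1$.

The partition $\mu_0$ has no upper bead on runner $-2$ or runner $1$. So it has no addable $(\ell-1)$-box and is $1$-extremal. By Lemma \ref{reflect}, $t_1E$ is a self-associate composition factor of $S^{t_1\mu_0}$.

For each $x\in X$, the beads on runner $-2$ of $t_1\mu_x$ occupy exactly the negative heights and the height $x$. In particular, runners $-2$ and $2$ of $t_1\mu_0$ are flush, of charges $1$ and $-1$. Its runners $c$ with $|c|\geq3$ are those of $\gamma$, so they are flush as well. For $x>0$, Lemma \ref{vanish}(2) gives
\[
\br E{\mu_x}=\br{t_1E}{t_1\mu_x}=0.
\]
The claim now follows from Step 1.

\medskip
\noindent\textbf{Step 3:} $\br D{\lambda_{0,y}}=1$ for some $y\in X\setminus\{0\}$.

The self-conjugate partitions whose image under $P$ involves $\mu_0$ are $\lambda_0$ and the $\lambda_{0,y}$. By Lemma \ref{transport},
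\[
1=\br{PD}{\mu_0}=\br D{\lambda_0}+\sum_{y\neq0}\br D{\lambda_{0,y}}.
\]
The module $D$ is a composition factor of $S^{\lambda_{d,h}}$, and the runners $c$ of $\lambda_{d,h}$ with $|c|\geq2$ are those of $\gamma$. Its runner $-2$ has charge $-d\leq0$, while $\lambda_0$ has a bead at $[0,-2]$. So $\br D{\lambda_0}=0$ by Lemma \ref{vanish}(1), and the claim follows.

\medskip
\noindent\textbf{Step 4:} $\br D{\lambda_{y,0}}=1$ for the same $y$.

Runners $-1,0,1$ of $\lambda_0$ are all flush of charge $0$. Hence $e_{\pm\ell}$ and $f_{\pm\ell}$ kill $S^{\lambda_0}$, and therefore kill $D$. This gives $T_0D=D$. Since $t_0\lambda_{0,y}=\lambda_{y,0}$, Lemma \ref{transport} shows that $\br D{\lambda_{y,0}}=\br D{\lambda_{0,y}}=1$.

\medskip
Thus $D$, $\lambda_{0,y}$ and $\lambda_{y,0}$ form an obstruction.
\end{proof}

\begin{example}
We continue Example \ref{twenty}. The Brauer character of $D^{(10,3,2^3,1)}$ is odd on the classes of cycle types $(17,3)$ and $(13,7)$. These are the diagonal hook lengths of $(9,3,2,1^6)$ and $(7,5,2^3,1^2)$, and both Specht modules contain this simple module once. So $\Alt_{20}$ has no unitriangular basic set in characteristic $5$.
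\end{example}

\subsection{Moving the obstruction}

\begin{corollary}\label{allweights}
Let $\gamma$ be a self-conjugate core with $q_1(\gamma)=0$, and suppose that $q_c(\gamma)\in\{0,1\}$ for some $c\geq2$. For every even $w\geq4$, the block with core $\gamma$ and weight $w$ contains an obstruction.
\end{corollary}

\begin{proof}
The involutions $t_2,\dots,t_{\ell-1}$ permute $q_2,\dots,q_\ell$, and $t_\ell$ replaces $q_\ell$ by $1-q_\ell$. So $\gamma$ is obtained by a sequence of these involutions from a core with $q_1=q_2=0$.

Apply Theorem \ref{bad} to that core, with $d=0$. Then $X=\{0,h\}$, so the obstruction consists of $D$, $\lambda_{0,h}$ and $\lambda_{h,0}$. In both partitions all runners other than $\pm1$ are flush, and $t_2,\dots,t_\ell$ preserve this property. Both partitions are therefore extremal at every step of the sequence. By Lemmas \ref{reflect} and \ref{transport}, each step carries the obstruction to an obstruction in a block of the same weight.
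\end{proof}

\section{The Alternating Groups}\label{groups}

\subsection{Triangular blocks}

The following is known (see \cite{BGJ,Be}); we include the short proof.

\begin{lemma}\label{good}
A block is triangular if its core is not self-conjugate, or if its weight is odd or zero.
\end{lemma}

\begin{proof}
Weight zero gives blocks of $\Alt_n$ of defect zero, for which there is nothing to prove. In the other cases the block $B$ contains no admissible partition. If $D$ were a self-associate simple module in $B$, then comparing the coefficient of $D$ in the reduction of an invariant lift of $D$ would give a self-conjugate $\alpha$ with $[S^\alpha:D]$ odd. This contradicts Lemma \ref{bracket}(3).

The simple $\Alt_n$-modules under $B$ thus correspond to pairs $\{D,\sigma D\}$. Represent each pair by the member $D^\mu$ whose label is lexicographically larger. Then $S^\mu$ contains $D^\mu$ once and does not contain $\sigma D^\mu$. In particular $\mu\neq\mu'$, so $\chi^\mu$ restricts irreducibly to $\Alt_n$. All other composition factors of $S^\mu$ belong to pairs with larger representatives. These restrictions form a unitriangular basic set.
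\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{sums}
For $t\geq3$, the sums of subsets of $\{1,3,\dots,2t-1\}$ include every integer from $0$ to $t^2$ other than $2$ and $t^2-2$.
\end{lemma}

\begin{proof}
This is clear for $t=3$. Assume it for $t$. Subsets which contain $2t+1$ then give every integer from $2t+1$ to $(t+1)^2$ other than $2t+3$ and $(t+1)^2-2$. Since $t\geq3$, we have $2t+1\leq t^2-2$ and $2t+3\leq t^2$, and $t^2-2\neq2t+3$. So both $t^2-2$ and $2t+3$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We may assume $n\geq2$. If $n<4p$, every block has weight at most $3$. If $n=4p+2$, the remaining blocks have weight $4$ and core $(2)$ or $(1,1)$, and these cores are not self-conjugate. Lemma \ref{good} and Theorem \ref{bernal} cover all of these blocks.

For the other parts it is enough, by Proposition \ref{criterion}, to find one block of $\Sym_n$ which contains an obstruction.

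(2) Apply Corollary \ref{allweights} to the cores $\emptyset$ and $(1)$.

(3) Since $p+4$ is prime to $2p$, there is a $d$ with $0\leq d<2p$ and $d(p+4)\equiv n\pmod{2p}$. Let $\gamma$ have $q_2=-d$ and all other $q_c$ equal to $0$. Then
\[
|\gamma|=\sum_{x=0}^{d-1}\bigl((2x+1)p+4\bigr)=pd^2+4d\equiv n\pmod{2p},
\]
so $w=(n-|\gamma|)/p$ is even. The bound on $n$ gives $n\geq p(d+2)^2+4d$, which says that $w\geq4d+4$. Now apply Theorem \ref{bad}.

(4) Let $H$ be a set of odd integers contained in
\[
\{1,3,\dots,p-4\}\cup\{p+6,p+8,\dots,2p-1\},
\]
no two of which add up to $2p$. Let $\gamma$ be the self-conjugate partition with diagonal hook lengths $H$. Its upper beads are the $[0,c]$ with $p+2c\in H$. None lies on runner $0$ and no two lie on opposite runners, so $\gamma$ is a core. It has $q_1=0$ and $q_2\in\{0,1\}$. Call the sum of the elements of such a set $H$ \emph{available}. By Corollary \ref{allweights}, if $s$ is available then there is an obstruction for every $n\geq4p+s$ with $n\equiv s\pmod{2p}$.

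For $p\geq13$ it therefore suffices to show that $2p+2$ and all $s\neq2$ with $0\leq s<2p$ are available. Put $t=\ell-1$, so that $2t-1=p-4$. If $p\geq17$, then $t\geq7$ and $2p+2=4t+8<t^2-2$, so Lemma \ref{sums} applies. If $p=13$, the lemma gives every required value except $23$ and $28$, and we take $H=\{23\}$ and $H=\{3,25\}$.

If $p=11$, the lemma gives all $s\leq16$ except $2$ and $14$. The sets
\[
\{17\},\quad\{1,17\},\quad\{19\},\quad\{1,19\},\quad\{21\},\quad\{3,21\},\quad\{17,19\}
\]
give $17,18,19,20,21,24$ and $36$. This covers every $n\geq44$ except $46=4p+2$ and $58$.
\end{proof}

The proof also limits what can be achieved by changing the partitions which represent the nodes of $B(\Lambda_0)$.

\begin{corollary}
Suppose that parts (2)--(4) of Theorem \ref{main} exclude a unitriangular basic set for $\Alt_n$. Then $\Sym_n$ has no unitriangular basic set in which tensoring a simple module with the sign representation corresponds to conjugating its partition.
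\end{corollary}

\begin{proof}
In each of these cases we found a block containing an obstruction. Restricting such a labelling to the self-associate simple modules of that block would contradict Proposition \ref{criterion}(1).
\end{proof}

\section{Acknowledgements}

Our classes resemble the regularization classes which represent crystal nodes in Berg's work \cite{B}. The strategy of testing unitriangularity on self-conjugate partitions and self-associate modules comes from Brunat, Gramain and Jacon \cite{BGJ}. Fayers \cite{F1} used restriction functors on self-conjugate partitions to study irreducible reductions for $\Alt_n$. The operators $P$, $Q$ and $T_c$ are the usual ones attached to the folding of a Dynkin diagram, and exchanging runners to compare decomposition numbers goes back to Scopes \cite{S}.

\end{document}
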